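\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title{The Diameters of Polytopes with Two Inequalities per Variable are Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
We give linear diameter bounds for polytopes that arise from network flows with gains. If every variable in the description of a $d$-dimensional polytope with $f$ facets occurs in at most two inequalities besides its own bounds, then the diameter is at most $6(f-d)$, whatever the coefficients. The main step is to prove the monotone Hirsch bound $f-d$ for generalized maximum flow with nonnegative excesses. This bounds the diameters of the corresponding flow polytopes, and of generalized transportation polytopes, by $2(f-d)$. The best published bound was a polynomial of degree about $31$.
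\end{abstract}

\section{Introduction}

The vertices and edges of a polytope form a graph, and the \emph{diameter} of the polytope is the diameter of this graph. The simplex method moves along edges, so the diameter limits the worst-case performance of every pivot rule. For a polytope of dimension $d$ with $f$ facets, the known general upper bounds are quasi-polynomial \cite{KK} (see \cite{KS} for a survey).

Hirsch conjectured the bound $f-d$ \cite{Dantzig}. It fails for unbounded polyhedra \cite{KW} and for polytopes \cite{Santos}. Its \emph{monotone} version asks for a path of at most $f-d$ edges to an optimal vertex along which a given linear objective never gets worse. This fails already in dimension four \cite{Todd}. Networks behave better. Brightwell, van den Heuvel and Stougie \cite{BHS} proved a linear bound for transportation polytopes, and Borgwardt, De Loera and Finhold \cite{BDF} proved the Hirsch bound for all network-flow polytopes.

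Each column of a network matrix has two nonzero entries, $1$ and $-1$. Allowing arbitrary magnitudes leads to \emph{generalized flows}, in which every arc multiplies the flow passing through it by a gain factor. They model losses, currency exchange and the assignment of jobs to unrelated machines \cite[Chapter 15]{AMO}. Their linear programs can be solved in strongly polynomial time \cite{Vegh,OV,DKNOV}, but it has remained open whether a linear diameter bound survives the introduction of gains. We show that it does for all systems of inequalities, even with arbitrary signs.

\begin{theorem}\label{thm:main}
Let $P=\{x: Ax\le b,\ l\le x\le u\}$ be a polytope of dimension $d$ with $f$ facets, where each column of the real matrix $A$ has at most two nonzero entries, and entries of $l$ and $u$ may be infinite. Then the diameter of $P$ is at most $6(f-d)$.
\end{theorem}

Cubes show that this is optimal up to the constant. With three nonzero entries per column one obtains every polytope, up to affine isomorphism: give each occurrence of a variable its own copy, and tie the copies together by $x^1\le x^2\le\dots\le x^k\le x^1$.

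The best published bound that we know for generalized flow polyhedra is due to Kalai \cite{Kalai}. It is polynomial in the size of the network, with exponent $\log_{11/10}19\approx 30.9$ (see also \cite{DKK}). Bounds in terms of subdeterminants \cite{BDEHN} depend on the gains. Dadush, Kober and Koh \cite{DKK} recently bounded the \emph{circuit} diameter for two nonzero entries per column by a polynomial, and Natura \cite{Natura} did so for all polyhedra. Circuit walks may cross the interior of a polyhedron, so these results do not bound its diameter.

We derive Theorem \ref{thm:main} from a sharper statement about networks. Some nodes of a network, its \emph{outlets}, may keep a nonnegative excess, and all others must meet their demands exactly. We require the network to be \emph{drained}, which roughly means that a surplus arising on a cycle can always be passed to an outlet (Definition \ref{def:drained}). This holds when all nodes are outlets, as in the formulation of generalized maximum flow in \cite{OV}. It also holds for generalized transportation problems, for the usual lossy networks with flow conservation, and for all ordinary networks.

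\begin{theorem}\label{thm:flow}
Suppose that the feasible flows of a drained generalized network form a polytope $P$ of dimension $d$ with $f$ facets. Consider maximizing a weighted sum of the excesses at the outlets, with nonnegative weights. Then every vertex of $P$ is joined to an optimal vertex by a path of at most $f-d$ edges along which the objective never decreases. If all weights are positive, the optimal vertex can be prescribed. In particular, the diameter of $P$ is at most $2(f-d)$.
\end{theorem}

If the network has $n$ nodes and $m$ arcs of finite capacity, then $f-d\le n+m$. For example, for any $p_{ij}>0$ the $N_1{\times}N_2$ \emph{generalized transportation polytope}
\begin{equation}\label{eq:gtp}
\Big\{x\in\R^{N_1\times N_2}_{\ge0}:\ \sum_j p_{ij}x_{ij}\le a_i \text{ for all } i,\ \ \sum_i x_{ij}=b_j \text{ for all } j\Big\}
\end{equation}
has diameter at most $2(N_1+N_2)$. In an ordinary network without outlets every vertex is optimal, so Theorem \ref{thm:flow} contains the theorem of \cite{BDF}.

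The proof of Theorem \ref{thm:flow} is a pivoting algorithm. It uses two techniques of \cite{BDF}: only arcs of the target tree are inserted, never to be deleted again, and this tree is rooted so that arcs from children are treated before the arc from the parent. Controlling a pivot through the orientation of basic arcs goes back to \cite{Cunningham,EGK}, and Orlin \cite{Orlin} combines a moving root with node potentials to obtain improving pivots. The difficulty with gains is that a pivot can consume flow around a cycle, and thereby empty an arc far from that cycle. We prevent this by inserting each arc at a node where a unit of flow is worth the most.

Section \ref{sec:background} contains the background and the derivation of Theorem \ref{thm:main} from Theorem \ref{thm:flow}. Section \ref{sec:algo} describes the algorithm. In Section \ref{sec:correct} we verify it and prove Theorem \ref{thm:flow}.

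\section{Background and How Theorem \ref{thm:flow} implies Theorem \ref{thm:main}}\label{sec:background}

For a polytope $P$ of dimension $d$ with $f$ facets, write $h(P)=f-d$. A vertex lies outside at most $h(P)$ facets. Every nonempty face $P_0$ satisfies $h(P_0)\le h(P)$. If $P_0$ is a facet that is disjoint from some other facet, then $h(P_0)\le h(P)-1$.

A \emph{generalized network} is a loopless directed graph, possibly with parallel arcs, together with gains $\gamma_e>0$, capacities $u_e\in(0,\infty]$, demands $b_v\in\R$ and a set of nodes called outlets. The \emph{column} of an arc $e=(p,q)$ is $a_e=\gamma_e\chi_q-\chi_p$, where $\chi_v$ is the unit vector of node $v$. The vector of net inflows of $x$ is $\nabla x=\sum_e x_ea_e$. A flow $x$ is \emph{feasible} if
\[
0\le x\le u,\qquad (\nabla x)_v\ge b_v \text{ at outlets},\qquad (\nabla x)_v=b_v \text{ at all other nodes}.
\]
The \emph{excess} at an outlet $v$ is $(\nabla x)_v-b_v$. We always assume that the feasible flows form a nonempty polytope. An unconstrained source or sink is then just an outlet with a sufficiently negative demand.

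Paths, cycles and trees refer to the underlying undirected graph unless we call them directed. A cycle is \emph{balanced} if the product of the gains of its forward arcs equals that of its backward arcs. The following standard facts are obtained by propagating the equations $\lambda_p=\gamma_e\lambda_q$ along arcs and counting dimensions.

\begin{proposition}[see {\cite[Chapter 15]{AMO}}]\label{prop:basic}
\begin{enumerate}
\item[(a)] For a tree with node set $X$ there is a positive vector $\lambda\in\R^X$, unique up to scaling, with $\lambda_p=\gamma_e\lambda_q$ for all its arcs $e=(p,q)$. The columns of the tree span the orthogonal complement of $\lambda$ in $\R^X$.
\item[(b)] The columns of a cycle are independent if and only if it is unbalanced. In that case the equations $\lambda_p=\gamma_e\lambda_q$ for its arcs force $\lambda=0$ on its nodes.
\end{enumerate}
\end{proposition}

\begin{definition}\label{def:drained}
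Given a feasible flow $x$, a node \emph{drains} if there is a path, possibly of length zero, from it to an outlet whose forward arcs satisfy $x_e<u_e$ and whose backward arcs satisfy $x_e>0$. The network is \emph{drained} if, for every feasible flow, every unbalanced cycle contains a node that drains.
\end{definition}

A network is clearly drained if every unbalanced cycle contains an outlet. This covers ordinary networks and networks in which all nodes are outlets. It also covers \eqref{eq:gtp}, where the nodes $i$ are outlets and the arc $(i,j)$ has gain $1/p_{ij}$ and carries the flow $p_{ij}x_{ij}$.

\begin{example}[Lossy and acyclic networks]
Suppose that no directed cycle has gain product greater than $1$, that $b_v\ge0$ at all nodes other than outlets, and that every node has a directed path to an outlet or to a node of positive demand. Then the network is drained. Indeed, shortest path potentials for the lengths $-\log\gamma_e$ give a positive vector $\pi$ with $\pi_p\ge\gamma_e\pi_q$ for all arcs $e=(p,q)$. Let $U$ be the set of nodes that do not drain under $x$. Arcs entering $U$ carry no flow and arcs leaving $U$ are saturated, so
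\[
0\le\sum_{v\in U}\pi_vb_v=\sum_{v\in U}\pi_v(\nabla x)_v\le-\sum_{e=(p,q)\text{ leaves }U}\pi_pu_e .
\]
Hence no arc leaves $U$ and $b$ vanishes on $U$. Thus $U$ is empty. \hfill\qed
\end{example}

Our algorithm works with networks in the following form.

\begin{definition}\label{def:normal}
A \emph{normal instance} consists of an uncapacitated network with node set $V$, a root $r\in V$, a polytope
$Q=\{x\ge0:(\nabla x)_v=b_v\text{ for all }v\ne r\}$ and a vertex $y$ of $Q$, such that
\begin{itemize}
\item every vertex of $Q$ has exactly $|V|-1$ positive coordinates,
\item all gains are at most $1$, and
\item the support $F$ of $y$ is a spanning tree whose arcs have gain $1$.
\end{itemize}
The \emph{value} of $x\in Q$ is $\val(x)=(\nabla x)_r$.
\end{definition}

Summing over all nodes gives $\val(x)=-\sum_{v\ne r}b_v-\sum_e(1-\gamma_e)x_e$. So $y$ has maximum value. The next lemma brings a drained network into normal form without introducing facets.

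\begin{lemma}\label{lem:normal}
Let $P$ be as in Theorem \ref{thm:flow}, with $d\ge1$ and positive weights, and let $y^*$ be an optimal vertex. There are a normal instance $(Q,y)$ and a map $\kappa$ from the vertices of $Q$ onto those of $P$, with $\kappa(y)=y^*$, such that:
\begin{enumerate}
\item[(a)] Exactly $d$ coordinates vanish at each vertex of $Q$, and at most $f$ coordinates vanish anywhere on $Q$.
\item[(b)] If $x,x'$ are adjacent vertices with $\val(x)\le\val(x')$, then $\kappa(x)$ and $\kappa(x')$ are equal or adjacent, and the objective does not decrease from $\kappa(x)$ to $\kappa(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: equations.} Add a node $r$. For each outlet $v$ add an arc $(v,r)$ that carries the excess of $v$ and whose gain is the weight of $v$. Replace each arc $e=(p,q)$ of finite capacity by a new node $v_e$ of demand $u_e$, an arc $(p,v_e)$ of gain $1$ carrying $x_e$, and an arc $(q,v_e)$ of gain $1/\gamma_e$ carrying $\gamma_e(u_e-x_e)$. Subtract $\gamma_eu_e$ from $b_q$. Up to affine isomorphism we now have
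\[
P=\{x\ge0:(\nabla x)_v=b_v\text{ for all }v\neq r\},
\]
and the objective is $(\nabla x)_r$. The subdivision does not change which cycles are balanced. Since the original network is drained, we have:
\begin{itemize}
\item[(D)] Every unbalanced cycle avoiding $r$ contains a node with a path to $r$ whose backward arcs lie in the support of $y^*$.
\end{itemize}

Let $E_0$ be the set of arcs whose flow vanishes on all of $P$, and let $E_1$ contain the other arcs. Some point of $P$ is positive on all of $E_1$. We regard $P$ as a subset of $\R^{E_1}$, where its affine hull is defined by the node equations. These have rank $|E_1|-d\ge f-d$, which proves the inequality $f-d\le n+m$ stated in the introduction. The maximum of $\sum_{e\in E_0}x_e$ over all feasible flows is zero. By duality and complementary slackness there is therefore a vector $\sigma$ with
\[
\sigma_r=0,\qquad \sigma^\top a_e\ge1\quad(e\in E_0),\qquad \sigma^\top a_e=0\quad(e\in E_1).
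\]

\emph{Step 2: perturbation.} For each facet of $P$ choose one arc whose nonnegativity constraint defines it, and let $J\subseteq E_1$ be the set of these $f$ arcs. Choose small generic numbers $\epsilon_e>0$ for $e\in J$, put $\epsilon_e=1$ for $e\in E_1\setminus J$, and let
\[
Q=\{x+\epsilon: x\in\aff P,\ x\ge-\epsilon\}.
\]
This is the flow polytope of the arc set $E_1$ for modified demands. The constraints in $J$ alone define $P$ within $\aff P$, so the coordinates outside $J$ are positive throughout $Q$. By genericity, exactly $d$ coordinates vanish at each vertex. This proves (a).

For a vertex $x$ of $Q$, let $\kappa(x)$ be the point of $\aff P$ at which the same $d$ coordinates vanish. As the perturbation on $J$ is small, $\kappa(x)$ is a vertex of $P$. The normal cone of $Q$ at $x$ is contained in that of $P$ at $\kappa(x)$. The normal cones at the vertices of $Q$ cover the whole space, so the normal cone at a vertex of $P$ is the union of the normal cones at its preimages. Hence $\kappa$ is onto, and $y^*=\kappa(y)$ for some vertex $y$ that maximizes $(\nabla x)_r$ over $Q$.

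Adjacent vertices $x,x'$ share $d-1$ independent tight constraints. So $\kappa(x)$ and $\kappa(x')$ are equal or adjacent, and $\kappa(x')-\kappa(x)$ is a multiple of $x'-x$. The coordinate that vanishes at $x$ but not at $x'$ shows that the multiple is nonnegative. This proves (b).

\emph{Step 3: the support $F$ of $y$ is a forest.} With row $r$ omitted, the columns of $F$ form a basis of the span of the columns of $E_1$. Also, $F$ contains the support of $y^*$. Optimality of $y$ gives a vector $\pi$ with $\pi_r=1$ and
\begin{equation}\label{eq:dual}
\pi_p\ge\gamma_e\pi_q\quad\text{for all }e=(p,q)\in E_1,\qquad\text{with equality for }e\in F.
\end{equation}
After subtracting a large multiple of $\sigma$ from $\pi$, the inequality also holds on $E_0$. Then $\pi$ is positive along every path to $r$ as in (D). A cycle in $F$ cannot pass through $r$, for its columns would be dependent once row $r$ is omitted. By Proposition \ref{prop:basic}(b), any other cycle in $F$ would be unbalanced and $\pi$ would vanish on it, contrary to (D).

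\emph{Step 4: a spanning tree with unit gains.} Let $X$ be the node set of a component of $F$ that does not contain $r$, possibly a single node. Take $\lambda$ from Proposition \ref{prop:basic}(a) and extend it by zero. Since $\lambda_r=0$ and $F$ is a basis, $\lambda^\top a_e=0$ for all $e\in E_1$. So no arc of $E_1$ has exactly one end in $X$, and the equation at any one node of $X$ follows from those at the others. Identify one node of $X$ with $r$. This leaves $Q$ unchanged and adds a constant to the objective.

After all these identifications, $F$ is a spanning tree and every vertex of $Q$ has $|F|=|V|-1$ positive coordinates. As $y$ is still optimal, there is again a solution of \eqref{eq:dual} with $\pi_r=1$, and it is now positive everywhere. We apply the usual change of units \cite{GPT}: replace $x_e$ by $\pi_px_e$ and $\gamma_e$ by $\gamma_e\pi_q/\pi_p$ for each arc $e=(p,q)$, and $b_v$ by $\pi_vb_v$. The result is a normal instance. \hfill\qed
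\end{proof}

Even in a normal instance, the order in which the arcs of $F$ enter the support matters.

\begin{example}\label{ex:main}
Take nodes $r,s,p,q$ with $b_s=-7$ and $b_p=b_q=1$, and the following six arcs.
\[
\begin{array}{l|ccc|ccc}
\text{arc} & o_1 & o_2 & o_3 & e_1 & e_2 & e_3\\ \hline
\text{ends} & \ (s,r)\ & \ (s,p)\ & \ (s,q)\ & \ (s,r)\ & \ (s,p)\ & \ (p,q)\ \\
\text{gain} & 1/8 & 1/4 & 1/2 & 1 & 1 & 1\\
\text{initial flow}\ & 1 & 4 & 2 & 0 & 0 & 0\\
\text{target flow }y\ & 0 & 0 & 0 & 5 & 2 & 1
\end{array}
\]
Inserting $e_1$ deletes $o_1$. Suppose that we next raise the flow on $e_3$ to $t$. Then $o_3$ carries $2-2t$, $o_2$ carries $4+4t$, and $e_1$ carries $1-2t$. So $e_1$ is deleted again and the value drops to zero. The arc $e_1$ is not on the cycle closed by $e_3$. It is emptied because that cycle consumes flow. \hfill\qed
\end{example}

To pass from Theorem \ref{thm:flow} to Theorem \ref{thm:main} we must remove the columns that are not arcs. Each of them costs only a few steps.

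\begin{lemma}\label{lem:lower}
Let $P$ be as in Theorem \ref{thm:main}, let column $k$ of $A$ be nonnegative, and let $x$ be a vertex with $x_k>l_k$. Then the constraint $x_k\ge l_k$ defines a facet $P_0$, and there is a path of length at most $2+h(P)-h(P_0)$ from $x$ to a vertex of $P_0$.
\end{lemma}

\begin{proof}
Decreasing the $k$th coordinate can violate only its lower bound, so $l_k$ is finite. Write points as $(z,t)$, where $t$ is the $k$th coordinate, and identify $P_0$ with its projection to the $z$-coordinates. Then
\[
P=\{(z,t): z\in P_0,\ l_k\le t\le\min\nolimits_i\varphi_i(z)\}.
\]
There are at most three affine functions $\varphi_i$: at most two from the rows of $A$, and the constant $u_k$ if it is finite. Since $x_k>l_k$, the face $P_0$ is a facet. Let $G$ be the face of $P_0$ over whose relative interior $x$ lies, and let $\widetilde G$ be the face of $P$ consisting of all points over $G$. It has dimension $\dim G+1$. Near $x$ it is cut out of its affine hull by the inequalities $t\le\varphi_i(z)$ alone. As $x$ is a vertex, $\dim G\le2$.

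If $\dim G=0$, then $\widetilde G$ is an edge from $x$ to $P_0$. If $\dim G=1$, then $\widetilde G$ is a polygon bounded by $G$, at most two vertical edges, and an upper chain of at most three edges. One step leads from $x$ to an end of this chain, and at most one more leads to $P_0$.

If $\dim G=2$, then there are three inequalities $t\le\varphi_i(z)$. They are tight at $x$ and independent on $\aff\widetilde G$, so $x$ is the only point of $\widetilde G$ at which all three are tight. Any neighbor of $x$ in $\widetilde G$ therefore lies in $P_0$ or over a proper face of $G$. By the previous cases, three steps suffice. Moreover, at some point of $\widetilde G$ near $x$, the bound $t\le u_k$ is the only tight constraint involving $t$. This bound is thus irredundant within $\aff P$, and it defines a facet disjoint from $P_0$. Hence $h(P)-h(P_0)\ge1$. \hfill\qed
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{thm:main}.}}
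Assume Theorem \ref{thm:flow}. Call a variable \emph{one-signed} if its column does not have entries of both signs. After replacing some variables by their negatives, all these columns are nonnegative. Let $P^*$ be the nonempty face on which all one-signed variables are at their lower bounds.

Every other column has one positive and one negative entry. Replace infinite lower bounds by redundant finite ones, and eliminate the variables with $l_k=u_k$. Translate and scale each remaining variable so that its lower bound is $0$ and its positive entry is $1$. Its column in $-A$ is then the column of an arc. So $P^*$ is the flow polytope of a network in which every node is an outlet. By Theorem \ref{thm:flow}, it has a vertex $y^*$ within distance $h(P^*)$ of all its vertices.

Let $x$ be any vertex of $P$, and let $K$ be the set of one-signed variables with $x_k>l_k$. Their lower bounds define facets that miss $x$. These facets are distinct, because lowering $x_k$ alone reaches one of them and none of the others. Hence $|K|\le h(P)$.

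Fix the one-signed variables outside $K$ at their lower bounds. Then treat the variables of $K$ in turn: move to the lower bound by Lemma \ref{lem: lower placeholder}\ignorespaces
\end{document}
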